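\documentclass[letterpaper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{xspace}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\PBC}{PivotBiCluster\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\opt}{opt}

\title{A Simpler Analysis of Pivoting for Bipartite Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bipartite Correlation Clustering asks for the fewest edge insertions and deletions that turn a
bipartite graph into a disjoint union of bi-cliques. Ailon, Avigdor-Elgrabli and Liberty proved that
their combinatorial algorithm \PBC is a $4$-approximation in expectation. Their proof fits a
solution to the dual of a linear program of exponential size.

We give a one-page proof of the same theorem for the same algorithm. It needs no linear program, no
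dual solution and no family of contradiction structures. Instead we fix an optimal clustering and
ask, for each two left nodes, whether it keeps them together. Either answer exhibits enough errors
of the optimum to pay for those of the algorithm.
\end{abstract}

\section{Introduction}

In Bipartite Correlation Clustering (BCC) we must partition the nodes of a bipartite graph into any
number of clusters. We pay one unit for each edge between different clusters, and one unit for each
non-adjacent left--right pair inside a cluster. The problem models the joint grouping of two kinds
of objects, such as genes and conditions, or users and items.

The non-bipartite problem, Correlation Clustering (CC), is due to Bansal, Blum and
Chawla~\cite{BBC04}. Ailon, Charikar and Newman~\cite{ACN08} showed that repeatedly clustering a
random pivot with its neighbors gives a $3$-approximation for CC. They bounded the optimum from
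below by a fractional packing of triangles on which every clustering errs.

For BCC, Amit~\cite{Amit04} obtained a factor of $11$ by rounding a linear program (LP). Ailon,
Avigdor-Elgrabli and Liberty~\cite{AAL10} then introduced \PBC and proved that it achieves a factor
of $4$; see also the journal version with van Zuylen~\cite{AALZ12}. Later, Chawla, Makarychev,
Schramm and Yaroslavtsev~\cite{CMSY15} reached a factor of $3$. Their algorithm has to solve an LP,
and its guarantee does not imply one for \PBC. For \PBC itself, the dual-fitting argument
of~\cite{AAL10} is the only earlier analysis we know of.

\subsection{Our Results}

We reprove the main theorem of~\cite{AAL10}, stated below as Theorem~\ref{thm:main}, without relying
on any earlier result.

To see what is saved, recall the original argument. It attaches an event and an LP constraint to
every tuple consisting of two left nodes and three sets of right nodes. The probabilities of these
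events, scaled by tuple-dependent factors, form a dual solution. One lemma checks dual feasibility,
separately for edges and non-edges. Another compares the dual value with the cost of the algorithm,
in three cases according to the sizes of the three sets.

We replace the LP, its dual, the scaling factors and the feasibility lemma by one observation. A
clustering that separates two left nodes errs at each of their common neighbors, and a clustering
that keeps them together errs at each node adjacent to exactly one of them. The three-case
computation shrinks to a few lines as well, because it suffices to bound the cost for one pivot at a
time.

Several ingredients are borrowed. Assigning each pair to the round that removes it, and exchanging
the roles of the pivot and another left node, both come from~\cite{AAL10}. The quantity
$\min\{c,a+b\}$ in our lemmas is implicit in the dual solution there. Charging a round to the part
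of a fixed solution that it removes is standard for CC. It is done with an LP solution by van Zuylen
and Williamson~\cite{ZW09} and by Chawla et al.~\cite{CMSY15}, and is stated for an optimal
clustering by Chakrabarty and Makarychev~\cite{CM23}, whose term \emph{settled} we use. Our
contribution is to show that, with this accounting, the observation above makes the dual
construction unnecessary.

\subsection{Paper Structure}

Sections~\ref{sec:notation} and~\ref{sec:algorithm} fix notation and recall the algorithm.
Section~\ref{sec:analysis} contains the whole proof, and Section~\ref{sec:future} poses a question.
Two short appendices, which the proof does not use, show that the factor $4$ is tight and recover
the comparison with the LP of~\cite{AAL10}.

\section{Notation}\label{sec:notation}

The input is a bipartite graph $G=(L,R,E)$, and a \emph{pair} is an element of $L\times R$. A
clustering is a partition of $L\cup R$. It \emph{errs} on a pair if the pair is an edge whose ends
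lie in different clusters, or a non-edge whose ends lie in the same cluster. Its cost is the number
of pairs on which it errs, and $\OPT$ is the least possible cost.

The algorithm deletes nodes as it runs. The \emph{current graph} is the subgraph of $G$ induced by
the nodes remaining at the start of a round, and $N(\cdot)$ denotes neighborhoods in that graph. For
distinct left nodes $u,v$ of the current graph we write
\[
A=N(u)\setminus N(v),\qquad B=N(v)\setminus N(u),\qquad C=N(u)\cap N(v),
\]
and denote the sizes of these sets by $a,b,c$. Let $p(u,v)=\min\{c/b,1\}$, read as $1$ when
$b=0$.\footnote{If $b=c=0$, the proof works for any value of $p(u,v)$ in $[0,1]$.}
Exchanging $u$ and $v$ exchanges $a$ and $b$, so
\begin{equation}\label{eq:p}
b\cdot p(u,v)=\min\{b,c\},\qquad a\cdot p(v,u)=\min\{a,c\}.
\end{equation}

\section{The Algorithm}\label{sec:algorithm}

As long as a left node remains, \PBC~\cite{AAL10} performs the following round. It draws a
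\emph{pivot} $u$ uniformly from the remaining left nodes and opens the cluster $\{u\}\cup N(u)$.
Every other remaining left node $v$ then acts as follows.
\begin{itemize}
\item With probability $p(u,v)$ it \emph{leaves}. In this case it joins the new cluster if $a\le c$,
and becomes a singleton cluster if $a>c$.
\item Otherwise it \emph{stays} for the next round.
\end{itemize}
The new cluster and the new singletons are then deleted. Right nodes that survive the last round
become singletons.

\begin{theorem}[Ailon, Avigdor-Elgrabli and Liberty~\cite{AAL10}]\label{thm:main}
On every bipartite graph, the clustering produced by \PBC has expected cost at most $4\cdot\OPT$.
\end{theorem}

\section{Algorithm Analysis}\label{sec:analysis}

Fix an optimal clustering of $G$ once and for all, and call it \emph{the optimum}. A pair is
\emph{settled} in the first round that deletes one of its ends. Every pair is settled in exactly one
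round. Its ends are together in the output if and only if both enter the pivot's cluster in that
round.

Now fix a current graph and distinct left nodes $u,v$ in it. Condition on $u$ being the pivot, and
consider the pairs of the form $(v,r)$ that are settled in this round. Let $\alg(u,v)$ be the
expected number of them on which the output errs, and let $\opt(u,v)$ be the expected number of them
on which the optimum errs.

\begin{lemma}\label{lem:alg}
$\alg(u,v)\le 2\min\{c,a+b\}$.
\end{lemma}

\begin{proof}
Among these pairs the output makes $c$ errors if $v$ stays, $b+c$ errors if $v$ becomes a singleton,
and $a+b$ errors if $v$ joins. Since $v$ joins only when $a\le c$, leaving costs at most $b$ more
than staying. Hence $\alg(u,v)\le c+b\cdot p(u,v)\le 2c$ by~\eqref{eq:p}. This proves the lemma
unless $a+b<c$, and then $v$ joins with certainty, so $\alg(u,v)=a+b$.
\end{proof}

\subsection{Errors of the Optimum}

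\begin{lemma}\label{lem:opt}
$\opt(u,v)+\opt(v,u)\ge\min\{c,a+b\}$.
\end{lemma}

\begin{proof}
A pair in the current graph whose left end is not the pivot is settled when its right end is
adjacent to the pivot or its left end leaves. The probabilities of being settled are therefore as
follows.
\[
\begin{array}{l|ccc}
 & r\in A & r\in C & r\in B\\ \hline
(v,r),\text{ given pivot }u & 1 & 1 & p(u,v)\\
(u,r),\text{ given pivot }v & p(v,u) & 1 & 1
\end{array}
\]
Each of these pairs on which the optimum errs contributes its entry to $\opt(u,v)+\opt(v,u)$.

If the optimum separates $u$ and $v$, then for every $r\in C$ it cuts at least one of the edges
$(u,r)$ and $(v,r)$. These errors contribute at least $c$.

If the optimum keeps $u$ and $v$ together, then every $r\in A\cup B$ is clustered with both of them
or with neither, but is adjacent to exactly one. So the optimum errs on $(u,r)$ or on $(v,r)$.
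By~\eqref{eq:p}, these errors contribute at least
\[
a\cdot p(v,u)+b\cdot p(u,v)=\min\{a,c\}+\min\{b,c\}\ge\min\{c,a+b\}.\qedhere
\]
\end{proof}

\subsection{Obtaining the Approximation Factor}\label{sec:sum}

Among the pairs settled in round $t$, let $X_t$ count those on which the output errs, and let $Y_t$
count those on which the optimum errs. Here $1\le t\le |L|$, and $X_t=Y_t=0$ if the algorithm has
already stopped. Then $\sum_t X_t$ is the cost of the output, and $\sum_t Y_t=\OPT$.

Condition on the current graph $H$ of round $t$, and suppose it has $n\ge1$ left nodes. The output
errs on no pair that contains the pivot and is settled in this round. Summing over ordered choices
of distinct left nodes $u,v$ of $H$, and applying Lemmas~\ref{lem:alg} and~\ref{lem:opt}, we get
\[
\E[X_t\mid H]=\frac1n\sum_{u\ne v}\alg(u,v)
\le\frac2n\sum_{u\ne v}\bigl(\opt(u,v)+\opt(v,u)\bigr)
=\frac4n\sum_{u\ne v}\opt(u,v)\le4\,\E[Y_t\mid H].
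\]
The last step is an inequality because $Y_t$ also counts pairs containing the pivot. Taking
expectations and summing over $t$ gives $\E[\sum_t X_t]\le4\cdot\OPT$, which is
Theorem~\ref{thm:main}.\qed

\section{Future Work}\label{sec:future}

By Appendix~\ref{app:tight}, a factor below $4$ requires a change to the algorithm. It would be
interesting to know whether some other rule for choosing the pivot, or for leaving and joining, can
match the factor $3$ of~\cite{CMSY15} without solving an LP.

\appendix

\section{A Tight Example for the Algorithm}\label{app:tight}

Take left nodes $u_1,\dots,u_k$ with neighborhood $\{r_1,r_2\}$, and one more left node $v$ with
neighborhood $\{r_2,r_3\}$. This graph is connected and is not a bi-clique, and deleting the edge
$(v,r_2)$ leaves two disjoint bi-cliques. Thus $\OPT=1$.

Any two left nodes have $a,b\le c$, so all left nodes enter the first cluster. The cost is $2$ if
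the pivot is some $u_i$, and $2k$ if it is $v$. The expected cost is therefore $4k/(k+1)$, which
tends to $4$.

\section{A Comparison with the Linear Program}\label{app:lp}

Two left nodes and two right nodes spanning exactly three edges form a \emph{bad square}. The proof
in~\cite{AAL10} also bounds the expected cost by $4\sum_e x(e)$ whenever
$x:L\times R\to[0,\infty)$ gives total weight at least $1$ to the four pairs of every bad square.
Our argument yields this too. Let $\opt(u,v)$ and $Y_t$ measure the $x$-weight of the settled pairs,
in place of the errors of the optimum. Only Lemma~\ref{lem:opt} needs to be checked again, and it is
trivial when $c=0$.

For $c>0$, put $s(r)=x(u,r)+x(v,r)$ and $\theta=\min\{1,\min_{r\in C}s(r)\}$. Any node of $C$ and
any node of $A\cup B$ form a bad square with $u$ and $v$. Hence $s\ge\theta$ on $C$ and
$s\ge1-\theta$ on $A\cup B$. The table in the proof of Lemma~\ref{lem:opt}, together
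with~\eqref{eq:p}, gives
\[
\opt(u,v)+\opt(v,u)\ge\theta c+(1-\theta)\bigl(\min\{a,c\}+\min\{b,c\}\bigr)\ge\min\{c,a+b\}.
\]
Section~\ref{sec:sum} now applies with $\sum_t Y_t=\sum_e x(e)$.

\end{document}
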